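\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Cutoff for the Overhand Shuffle: A Short Entropy Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An overhand shuffle with parameter $p\in(0,1)$ breaks a deck of $n$ cards at each gap with probability $p$, independently, and reverses every packet. Jiang recently showed that this chain has total-variation cutoff at
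\[
 \frac{p^2}{2(1-p)\pi^2}\,n^2\log n .
\]
We give a short elementary proof. Labels and positions are divided into a fixed number of blocks. The relative entropy stored inside the blocks is controlled by the entropy that one shuffle destroys. The rest is carried by the table of block counts and is bounded by a second moment. The result is a scalar recursion, which shows that the entropy is $O(\log n)$ at the cutoff time. The only results quoted are the Efron--Stein and Pinsker inequalities.

The argument also bounds the cutoff window by $O(n^2\log\log n)$, and it shows that relative entropy has its cutoff at the same location as total variation. Neither statement was obtained in Jiang's paper.
\end{abstract}
\tableofcontents

\section{Introduction and main results}
\subsection{Historical setting}
A shuffle has a cutoff when its distance from the uniform law stays near one for a long time and then falls to zero over a much shorter period. A lower bound on this time needs only one slowly decaying statistic. The matching upper bound must show that nothing in the joint law of the $n$ cards outlives that statistic.

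For the overhand shuffle, Pemantle placed the mixing time between the orders $n^2$ and $n^2\log n$ \cite{Pemantle}. Jonasson adapted Wilson's eigenfunction method to show that the larger order is correct \cite{Jonasson,Wilson}. Cutoff, posed as a problem by Diaconis and Pal \cite{DiaconisPal}, was established in 2026 by Jiang \cite{Jiang}. That proof is the only one we know, and its upper bound has two long parts. The first finds the principal eigenvalue of a killed two-card chain through a continuum limit and smooths that chain with a Nash inequality. The second proves an $L^1$ isoperimetric inequality on permutations by a recursion over scales, starting from the interchange spectral-gap theorem \cite{CLR} and the multislice log-Sobolev inequality \cite{Salez}. The proof below needs neither part.

Other local dynamics have been treated by other means. Lacoin used monotonicity and censoring for adjacent transpositions on a segment \cite{Lacoin}, and Tang and Yang extended this to inhomogeneous rates \cite{TangYang}. Defant handled the cycle by exposing the cards in random order and estimating their conditional laws \cite{Defant}. Comparisons derived from the octopus inequality enter the recent cutoff theorems for exclusion \cite{HKS} and for the Rudvalis shuffle \cite{JiangRudvalis}. We need no monotonicity, exposure argument or representation theory.

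\subsection{Model, distances, and statements}
Write $[n]=\{1,\ldots,n\}$. A deck is an element $\sigma\in\Sn$, where $\sigma(x)$ is the label at position $x$, and permutations are composed as functions. Let $\xi_1,\ldots,\xi_{n-1}$ be independent Bernoulli($p$) bits, with $\xi_j=1$ marking a cut between $j$ and $j+1$. The cuts divide $[n]$ into intervals called packets, and $R_\xi$ is the permutation that reverses each packet. One shuffle replaces $\sigma$ by $\sigma R_\xi$.

Let $\sigma_t$ be the deck after $t$ shuffles, started from the identity; any other starting deck differs only by a relabeling. Denote its law by $\mu_t$, the uniform law by $U$, and the density of $\mu_t$ with respect to $U$ by $g_t$. Put
\[
 d_n(t)=\tfrac12\E_U|g_t-1|,\qquad H_n(t)=\E_U[g_t\log g_t],\qquad
 t_{\rm mix}^{(n)}(\eps)=\min\{t:d_n(t)\le\eps\},
\]
and
\[
 q=1-p,\qquad \kappa=\frac{q\pi^2}{p^2},\qquad t_n^\star=\frac{n^2\log n}{2\kappa}.
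\]
The parameter $p\in(0,1)$ is fixed. The positive constants $c,C$ may change from line to line. They, the implicit constants in $O(\cdot)$, and the meaning of ``large $n$'' depend only on $p$. The time $t$ is a nonnegative integer.

\begin{theorem}[Total-variation cutoff]\label{thm:TV}
For large $n$ and every real $r\ge0$,
\begin{align}
 d_n(t)&\ge1-Ce^{-2\kappa r} &&\text{if } t\le t_n^\star-rn^2,\label{eq:main-lower}\\
 d_n(t)^2&\le Ce^{-cr}\log n &&\text{if } t\ge t_n^\star+rn^2.\label{eq:main-upper}
\end{align}
Consequently, for every fixed $\eps\in(0,1)$,
\[
 t_{\rm mix}^{(n)}(\eps)=\frac{p^2}{2(1-p)\pi^2}\,n^2\log n+O_\eps(n^2\log\log n).
\]
Also, $d_n(\lfloor(1-\delta)t_n^\star\rfloor)\to1$ for $0<\delta<1$, and $d_n(\lceil(1+\delta)t_n^\star\rceil)\to0$ for $\delta>0$.
\end{theorem}

This contains \cite[Theorem 1.1]{Jiang}, where the error term is $o(n^2\log n)$. The upper bound rests on an inequality that does not involve the shuffle. With $s_j=(j,j+1)$, set
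\[
 \cE_L(u)=\sum_{j=1}^{n-1}\E_U\bigl(u(s_j\sigma)-u(\sigma)\bigr)^2,\qquad
 \cE_R(u)=\sum_{j=1}^{n-1}\E_U\bigl(u(\sigma s_j)-u(\sigma)\bigr)^2 .
\]
Given a partition of $[n]$ into intervals $I_1,\ldots,I_m$ of lengths $n_1,\ldots,n_m\ge1$, define the table of block counts and its Pearson statistic by
\[
 M_{ab}(\sigma)=\#\{x\in I_b:\sigma(x)\in I_a\},\qquad
 \overline M_{ab}=\frac{n_an_b}{n},\qquad
 \chi^2(\sigma)=\sum_{a,b}\frac{(M_{ab}(\sigma)-\overline M_{ab})^2}{\overline M_{ab}} .
\]

\begin{theorem}[Two-sided entropy inequality]\label{thm:static}
Let $\nu$ be a law on $\Sn$ with density $g$ with respect to $U$. If every $n_a$ is at most $\ell$, then
\[
 \E_U[g\log g]\le4\ell^2\bigl(\cE_L(\sqrt g)+\cE_R(\sqrt g)\bigr)+\E_\nu\chi^2+(m^2+1)\log(en).
\]
\end{theorem}

Finally, let $\tau_n$ be the first time at which $H_n(t)\le1$.

\begin{theorem}[Relative-entropy cutoff]\label{thm:entropy}
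For large $n$,
\[
 t_n^\star-Cn^2\le\tau_n\le t_n^\star+Cn^2\log\log n .
\]
Moreover, $H_n(\tau_n+k)\le e^{-ck/n^2}$ for every integer $k\ge0$, and $H_n(\tau_n-1-k)\ge e^{ck/n^2}$ for $0\le k<\tau_n$.
\end{theorem}

In \cite[Theorem 1.3]{Jiang}, the window about $\tau_n$ is obtained from a curvature theorem, and $\tau_n$ is located only up to a factor of two.

\subsection{Proof architecture and sources of the ideas}
Apply Theorem~\ref{thm:static} to $\mu_t$, with $m$ blocks of nearly equal length. The two energies are equal because $\mu_t$ is invariant under inversion, and Section~\ref{sec:loss} bounds them by the entropy lost in the last shuffle. The term $\E\chi^2$ is a second moment, computed in terms of the motion of one card. Together these give
\[
 H_n(t)\le\frac{Cn^2}{m^2}\bigl(H_n(t-1)-H_n(t)\bigr)+C_m\bigl(\log n+n\lambda^{2t}\bigr),
\]
where $\lambda\approx e^{-\kappa/n^2}$ is the leading nontrivial one-card eigenvalue. The constant $C$ is far from optimal, but a large fixed $m$ compensates for it. The entropy is then forced to follow the last term, which reaches order $\log n$ at time $t_n^\star$.

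Several ingredients are borrowed. The exact one-card spectrum and the lower bound in Section~\ref{sec:lower} are from \cite{Jiang}, and Lemma~\ref{lem:variance} extends the variance estimate given there from one cosine mode to all test functions. Averaging over block subgroups on both sides, with inversion symmetry paying for the label side, also comes from \cite{Jiang}. A table with a fixed number of blocks is the skeleton of \cite{Lacoin}. Splitting entropy into a fast local part and a coarse part is the two-scale method of hydrodynamic limits \cite{GOVW}, and entropy estimates for shuffles that move many cards at once appear in \cite{Morris}. Up to its constant, Lemma~\ref{lem:LSI} is known \cite[Theorem 2.11]{CaputoSohier}. Defant derives it from the Lee--Yau inequality \cite{Defant,LeeYau}, while we prove it directly. Using it to remove a logarithmic amount of entropy in time $O(n^2\log\log n)$ follows \cite{Defant}.

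Our contribution is the closed recursion above, obtained from Theorem~\ref{thm:static} and Proposition~\ref{prop:loss}. Every borrowed statement is proved again below.

\section{Elementary tools}\label{sec:tools}
For a bounded random variable $F\ge0$ and any random variable $Y$, write
\[
 \Ent F=\E[F\log F]-\E F\log\E F,\qquad
 \Ent(F\mid Y)=\Ent F-\Ent\E[F\mid Y],
\]
with $0\log0=0$. Thus $\Ent(F\mid Y)$ is a number: the average over $Y$ of the entropy of $F$ under the conditional law. Functions on a symmetric group are regarded as random variables under the uniform law, so $H_n(t)=\Ent g_t$. The following facts are standard.

\begin{lemma}[Entropy inequalities]\label{lem:tools}\leavevmode
\begin{enumerate}
\item[(a)] If $Y'$ is a function of $Y$, then $\Ent(F\mid Y)\le\Ent(F\mid Y')$.
\item[(b)] If $F$ is a function of independent variables $X_1,\ldots,X_k$, and $X_{-j}=(X_i)_{i\ne j}$, then
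\[
 \sum_j\Ent\E[F\mid X_j]\le\Ent F\le\sum_j\Ent(F\mid X_{-j}).
\]
\item[(c)] If $F$ takes finitely many values, then
\[
 \E\bigl(\sqrt F-\sqrt{\E F}\bigr)^2\le\Ent F\le4\bigl(\max\sqrt F-\min\sqrt F\bigr)^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By homogeneity we may assume $\E F=1$. Part (a) is Jensen's inequality for $x\log x$.

For (b), put $F_j=\E[F\mid X_j]$. The product $\prod_jF_j$ has mean one, so
\[
 \Ent F-\sum_j\Ent F_j=\E\Bigl[F\log\frac{F}{\prod_jF_j}\Bigr]
\]
is a relative entropy and is nonnegative. For $k=2$, the right-hand inequality is a rearrangement of the left-hand one. For larger $k$, this case gives $\Ent F\le\Ent(F\mid X_{-1})+\Ent(F\mid X_1)$, and we use induction with $X_1$ frozen.

For (c), take expectations in $(\sqrt x-1)^2\le x\log x-x+1\le(x-1)^2$ at $x=F$. For the upper bound, note that $(F-1)^2\le2(F+1)(\sqrt F-1)^2$ and that $1$ lies between $\min\sqrt F$ and $\max\sqrt F$.
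\end{proof}

We quote two textbook results \cite[Chapters 3 and 4]{BLM}. Pinsker's inequality says that $d_n(t)^2\le H_n(t)/2$. The Efron--Stein inequality says that a function $h$ of the cut bits satisfies
\begin{equation}\label{eq:ES}
 \Var h\le pq\sum_j\E(\Delta_jh)^2=p\sum_j\E\bigl[(\Delta_jh)^2\1_{\{\xi_j=0\}}\bigr],
\end{equation}
where $\Delta_jh$ is the change in $h$ when $\xi_j$ is switched from $0$ to $1$. The equality holds because $\Delta_jh$ does not depend on $\xi_j$.

\section{Shuffle symmetries and the lower bound}\label{sec:lower}
\subsection{Inversion and ergodicity}
Each $R_\xi$ is its own inverse, and $\sigma_t$ is a product of $t$ independent copies of $R_\xi$. Hence
\begin{equation}\label{eq:symmetry}
 g_{t+1}(\sigma)=\E\,g_t(\sigma R_\xi),\qquad g_t(\sigma^{-1})=g_t(\sigma).
\end{equation}
Substituting $\sigma^{-1}$ for $\sigma$ in the definition of $\cE_L$ now gives $\cE_L(\sqrt{g_t})=\cE_R(\sqrt{g_t})$. The identity and every $s_j$ are possible values of $R_\xi$, so $\mu_t\to U$ as $t\to\infty$.

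\subsection{The one-card spectrum}
Equip $\mathbb R^{[n]}$ with the Euclidean inner product and norm. The motion of a single card has the symmetric stochastic matrix $K$ given by $Ku(x)=\E\,u(R_\xi(x))$. The packet containing $x$ is $[x-N_-,x+N_+]$, where in law
\[
 N_-=\min(G_-,x-1),\qquad N_+=\min(G_+,n-x),
\]
and $G_\pm$ are independent with $\Pp(G_\pm=j)=pq^j$ for $j\ge0$. The card moves to $x+N_+-N_-$.

The functions $f_k(x)=\cos\bigl(k\pi(x-\frac12)/n\bigr)$, $0\le k<n$, are the orthogonal discrete cosine basis. Here $f_0=1$, and $\norm{f_k}^2=n/2$ for $k\ge1$.

\begin{proposition}[One-card eigenvalues]\label{prop:onecard}
We have $Kf_k=\lambda_kf_k$, where
\[
 \lambda_k=\frac{p^2+(-1)^kq^{n+1}\omega_k^2}{p^2+q\omega_k^2},\qquad \omega_k=2\sin\frac{k\pi}{2n}.
\]
For large $n$, the number $\lambda:=\lambda_1$ satisfies
\begin{equation}\label{eq:lambda}
 \lambda=\exp\bigl(-\kappa/n^2+O(n^{-4})\bigr),\qquad |\lambda_k|\le\lambda\quad(1\le k<n).
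\end{equation}
\end{proposition}
\begin{proof}
Put $\theta=k\pi/n$ and $\omega=\omega_k$. Summing a geometric series and using $1-e^{\pm\ii\theta}=\mp\ii\omega e^{\pm\ii\theta/2}$ gives
\[
 \E\,e^{\pm\ii\theta\min(G_\pm,j)}=\frac{p\mp\ii\omega q^{j+1}e^{\pm\ii\theta(j+1/2)}}{1-qe^{\pm\ii\theta}}\qquad(j\ge0).
\]
The two denominators have product $p^2+q\omega^2$. With $z=e^{\ii\theta(x-1/2)}$ and $e^{\ii\theta n}=(-1)^k$, it follows that
\begin{align*}
 (p^2+q\omega^2)\,\E\,e^{\ii\theta(R_\xi(x)-1/2)}
 &=z\,\bigl(p+\ii\omega q^x\bar z\bigr)\bigl(p-(-1)^k\ii\omega q^{n+1-x}\bar z\bigr)\\
 &=p^2z+(-1)^kq^{n+1}\omega^2\bar z+\ii p\omega\bigl(q^x-(-1)^kq^{n+1-x}\bigr).
\end{align*}
The real part of this identity is the eigenvalue equation. Next, $\lambda_k$ is within $q^n$ of $p^2/(p^2+q\omega_k^2)$. This fraction is positive and decreasing in $k$, and for $k=1,2$ it equals $1-k^2\kappa/n^2+O(n^{-4})$. This proves \eqref{eq:lambda}.
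\end{proof}

In particular, uniformly for $0\le t\le n^3$,
\begin{equation}\label{eq:clock}
 n\lambda^{2t}=(1+o(1))\,e^{-2\kappa(t-t_n^\star)/n^2}.
\end{equation}

\subsection{Linear statistics and their fluctuations}
The next lemma serves both the lower and the upper bound.

\begin{lemma}[Mean and variance]\label{lem:variance}
Fix $w:[n]\to[-1,1]$, and for $u:[n]\to\mathbb R$ let $Z_t(u)=\sum_xw(\sigma_t(x))\,u(x)$. Then for all $t$,
\[
 \E Z_t(u)=\ip{w}{K^tu},\qquad \Var Z_t(u)\le C\norm u^2 .
\]
\end{lemma}
\begin{proof}
Condition on $\sigma_t$ and put $v=w\circ\sigma_t$. Since $R_\xi$ is an involution, $Z_{t+1}(u)$ equals
\[
 h(\xi)=\sum_xv(x)\,u(R_\xi(x)).
\]
Its conditional mean is $Z_t(Ku)$, which proves the first formula.

Write $\nabla u(y)=u(y+1)-u(y)$. Suppose that $\xi_j=0$, and let $J$ be the packet containing $j$ and $j+1$. A new cut at $j$ changes $R_\xi(x)$ only for $x\in J$, and both destinations lie in $J$. Therefore
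\[
 (\Delta_jh)^2\le\Bigl(|J|\sum_{y,y+1\in J}|\nabla u(y)|\Bigr)^2\le|J|^3\sum_{y,y+1\in J}\nabla u(y)^2 .
\]
Each packet $J$ arises from fewer than $|J|$ values of $j$. If $J_y$ is the packet containing $y$, then \eqref{eq:ES} gives
\[
 \Var h\le\sum_{y<n}\E|J_y|^4\,\nabla u(y)^2\le C\sum_{y<n}\nabla u(y)^2,
\]
because $|J_y|$ is stochastically at most $1+G_-+G_+$.

On the other hand, $K(y,y)\ge p^2$ and $K(y,y+1)\ge p^2q$, so
\[
 \norm u^2-\norm{Ku}^2=\sum_y\Var u(R_\xi(y))\ge p^4q\sum_{y<n}\nabla u(y)^2 .
\]
By the law of total variance,
\[
 \Var Z_{t+1}(u)\le\Var Z_t(Ku)+C\bigl(\norm u^2-\norm{Ku}^2\bigr).
\]
This telescopes, and $Z_0$ is deterministic.
\end{proof}

\begin{proof}[Proof of the lower bound \eqref{eq:main-lower}]
Let $\Phi(\sigma)=\sum_xf_1(\sigma(x))f_1(x)$. By Lemma~\ref{lem:variance}, under $\mu_t$ it has mean $n\lambda^t/2$ and variance at most $Cn$. Letting $t\to\infty$ shows that under $U$ it has mean zero and variance at most $Cn$. Chebyshev's inequality, applied to the event $\{\Phi\ge n\lambda^t/4\}$ under both laws, gives
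\[
 d_n(t)\ge1-\frac{C}{n\lambda^{2t}} .
\]
Now use \eqref{eq:clock}.
\end{proof}

\section{The entropy lost in one shuffle}\label{sec:loss}
A shuffle reverses many packets at once. The left-hand inequality of Lemma~\ref{lem:tools}(b) lets us add up their contributions to the loss of entropy.

\begin{proposition}[Entropy loss]\label{prop:loss}
For every $t\ge1$,
\[
 H_n(t-1)-H_n(t)\ge\frac{p^3q}{6}\,\cE_R(\sqrt{g_t}).
\]
\end{proposition}
\begin{proof}
Write $g=g_t$. Let $\sigma$ be uniform and independent of $\xi$, and put $F=g_{t-1}(\sigma R_\xi)$. Then $\Ent F=H_n(t-1)$, and $\E[F\mid\sigma]=g(\sigma)$ by \eqref{eq:symmetry}. Thus
\[
 H_n(t-1)-H_n(t)=\Ent(F\mid\sigma).
\]

Fix $\sigma$, and let $\E_\xi$ and $\Ent_\xi$ refer to the bits alone. Set $\xi_0=\xi_n=1$ and $T_j=(\xi_{j-1},\xi_j,\xi_{j+1})$ for $1\le j<n$. When $j$ ranges over one residue class modulo $3$, these triples use disjoint bits. We apply Lemma~\ref{lem:tools}(b) to each class, treating any unused bits as one further variable, and then Lemma~\ref{lem:tools}(c). This gives
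\[
 3\Ent_\xi F\ge\sum_j\Ent_\xi\E_\xi[F\mid T_j]
 \ge\sum_j\E_\xi\Bigl(\sqrt{\E_\xi[F\mid T_j]}-\sqrt{g(\sigma)}\Bigr)^2 .
\]

Keep only the values $T_j=(1,1,1)$ and $T_j=(1,0,1)$, each of which has probability at least $p^3q$. Let $h_j(\sigma)=\E_\xi[F\mid T_j=(1,1,1)]$. Erasing the middle cut joins the singletons $\{j\}$ and $\{j+1\}$ into a packet, and so replaces $R_\xi$ by $s_jR_\xi$. Hence $\E_\xi[F\mid T_j=(1,0,1)]=h_j(\sigma s_j)$. Averaging over $\sigma$,
\[
 3\Ent(F\mid\sigma)\ge p^3q\sum_j\E_U\Bigl[\bigl(\sqrt{h_j(\sigma)}-\sqrt{g(\sigma)}\bigr)^2+\bigl(\sqrt{h_j(\sigma s_j)}-\sqrt{g(\sigma)}\bigr)^2\Bigr].
\]
Substitute $\sigma s_j$ for $\sigma$ in the second square. The inequality $a^2+b^2\ge(a-b)^2/2$ then eliminates $h_j$ and leaves $\frac12p^3q\,\cE_R(\sqrt g)$.
\end{proof}

\section{The two-sided entropy inequality}\label{sec:static}
\subsection{Removing and reinserting one card}
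\begin{lemma}[Log-Sobolev inequality]\label{lem:LSI}
For every $\ell\ge1$ and $u:\mathfrak S_\ell\to[0,\infty)$,
\[
 \Ent(u^2)\le4\ell^2\,\cE_R(u),\qquad \Ent(u^2)\le4\ell^2\,\cE_L(u).
\]
\end{lemma}
\begin{proof}
Give the labels independent keys $X_1,\ldots,X_\ell$, uniform on $[0,1]$, and let $\sigma$ list the labels by increasing key. Then $\sigma$ is uniform. Let $\sigma^{-a}$ be this list with the label $a$ deleted. It is a function of $X_{-a}$, so parts (b) and (a) of Lemma~\ref{lem:tools} give
\[
 \Ent(u^2)\le\sum_a\Ent(u^2\mid X_{-a})\le\sum_a\Ent(u^2\mid\sigma^{-a}).
\]

Given $\sigma^{-a}$, the deck is uniform on $\ell$ decks $\rho_1,\ldots,\rho_\ell$, where $\rho_j$ has $a$ at position $j$ and $\rho_{j+1}=\rho_js_j$. By Lemma~\ref{lem:tools}(c) and Cauchy--Schwarz, the entropy of $u^2$ under this conditional law is at most
\[
 4\ell\sum_{j<\ell}\bigl(u(\rho_js_j)-u(\rho_j)\bigr)^2
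 =4\ell^2\,\E\Bigl[\,\sum_{j<\ell}\1_{\{\sigma(j)=a\}}\bigl(u(\sigma s_j)-u(\sigma)\bigr)^2\Bigm|\sigma^{-a}\Bigr].
\]
Taking expectations and summing over $a$ proves the first inequality. The second is the first applied to $\sigma\mapsto u(\sigma^{-1})$.
\end{proof}

\subsection{Block averaging and the table}
\begin{proof}[Proof of Theorem~\ref{thm:static}]
Let $\Gamma=\prod_a\mathfrak S_{I_a}$ be the subgroup preserving every block. Take independent uniform elements $\sigma\in\Sn$ and $\alpha,\beta\in\Gamma$, and put
\[
 F=g(\alpha\sigma\beta),\qquad \bar g(\sigma)=\E[F\mid\sigma].
\]
Since $\alpha\sigma\beta$ is uniform, $\Ent g=\Ent(F\mid\sigma)+\Ent\bar g$. We bound the two terms separately.

\paragraph{Inside the blocks.}
For fixed $\sigma$, the variable $F$ is a function of $2m$ independent uniform permutations, the components of $\alpha$ and $\beta$. Split its entropy over these components by Lemma~\ref{lem:tools}(b). Use the $\cE_L$ form of Lemma~\ref{lem:LSI} for the components of $\alpha$, and the $\cE_R$ form for those of $\beta$. The resulting differences compare $\sqrt g$ at $\alpha\sigma\beta$ with its value at $s_j\alpha\sigma\beta$ or at $\alpha\sigma\beta s_j$, and each $j$ occurs at most once on each side. Averaging over $\sigma$ gives
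\[
 \Ent(F\mid\sigma)\le4\ell^2\bigl(\cE_L(\sqrt g)+\cE_R(\sqrt g)\bigr).
\]

\paragraph{The table.}
The function $\bar g$ is the average of $g$ over the double coset $\Gamma\sigma\Gamma$. Hence
\[
 \Ent\bar g=\E_\nu\log\bar g,\qquad
 \bar g(\sigma)=\frac{\nu(\Gamma\sigma\Gamma)}{U(\Gamma\sigma\Gamma)}\le\frac{n!}{|\Gamma\sigma\Gamma|}.
\]
We have $|\Gamma\sigma\Gamma|=|\Gamma|^2/|\Gamma\cap\sigma^{-1}\Gamma\sigma|$. The intersection consists of the permutations preserving each set $I_b\cap\sigma^{-1}(I_a)$, and that set has $M_{ab}=M_{ab}(\sigma)$ elements. Therefore
\[
 \bar g(\sigma)\le\frac{n!\,\prod_{a,b}M_{ab}!}{\prod_a(n_a!)^2}.
\]

For $0\le k\le n$, comparison of a sum with an integral gives $0\le\log k!-(k\log k-k)\le\log(en)$. There are $m^2+1$ factorials in the numerator, and the table has row and column sums $n_1,\ldots,n_m$. It follows that
\[
 \log\bar g(\sigma)\le(m^2+1)\log(en)+\sum_{a,b}M_{ab}\log\frac{M_{ab}}{\overline M_{ab}} .
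\]
The last sum is at most $\chi^2(\sigma)$, because $\log x\le x-1$ and $\sum M_{ab}=\sum\overline M_{ab}=n$. Taking the expectation under $\nu$ completes the proof.
\end{proof}

\section{Total-variation cutoff and its scope}\label{sec:tv}
\begin{proposition}[Entropy decay]\label{prop:decay}
For large $n$ and all $t\ge0$,
\begin{align}
 H_n(t)&\le C\,(1+n\lambda^{2t})\log n,\label{eq:sharp}\\
 H_n(t+1)&\le e^{-c/n^2}H_n(t).\label{eq:rough}
\end{align}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:LSI} with $\ell=n$ and Proposition~\ref{prop:loss} give
\[
 H_n(t+1)\le\frac{24n^2}{p^3q}\bigl(H_n(t)-H_n(t+1)\bigr),
\]
which rearranges to \eqref{eq:rough}.

For \eqref{eq:sharp}, fix an integer $m=m(p)$ with $192/(p^3qm^2)\le1/(6\kappa)$. Divide $[n]$ into $m$ intervals with lengths between $n/(2m)$ and $\ell=2n/m$. The count $M_{ab}(\sigma_t)$ is the statistic of Lemma~\ref{lem:variance} with $w=\1_{I_a}$ and $u=\1_{I_b}$. Its variance is thus at most $Cn_b$. Since $\1_{I_b}-n_b/n$ is orthogonal to the constants, \eqref{eq:lambda} gives
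\[
 \bigl|\E M_{ab}(\sigma_t)-\overline M_{ab}\bigr|
 =\bigl|\ip{\1_{I_a}}{K^t(\1_{I_b}-n_b/n)}\bigr|\le\lambda^t\sqrt{n_an_b}.
\]
Hence
\[
 \E\chi^2(\sigma_t)\le m^2\bigl(n\lambda^{2t}+2Cm\bigr).
\]

Apply Theorem~\ref{thm:static} to $\mu_t$, for $t\ge1$. The two energies are equal by \eqref{eq:symmetry}, and Proposition~\ref{prop:loss} bounds them. For a constant $A=A(p)\ge1$, we obtain
\begin{equation}\label{eq:recursion}
 H_n(t)\le\frac{192\,n^2}{p^3q\,m^2}\bigl(H_n(t-1)-H_n(t)\bigr)+B_t,\qquad B_t=A(1+n\lambda^{2t})\log n .
\end{equation}

Put $\gamma=\lambda^{-2}-1$, so that $B_{t-1}\le(1+\gamma)B_t$. By \eqref{eq:lambda}, $0<\gamma\le3\kappa/n^2$ for large $n$. The choice of $m$ therefore makes the coefficient in \eqref{eq:recursion} at most $1/(2\gamma)$. Since $H_n$ is nonincreasing,
\[
 (1+2\gamma)H_n(t)\le H_n(t-1)+2\gamma B_t .
\]
If $H_n(t-1)\le2B_{t-1}$, the right side is at most $2(1+\gamma)B_t+2\gamma B_t=2(1+2\gamma)B_t$, so $H_n(t)\le2B_t$. The induction starts because $H_n(0)=\log n!\le n\log n\le B_0$.
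\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
The bound \eqref{eq:main-lower} was proved in Section~\ref{sec:lower}. By \eqref{eq:clock} and \eqref{eq:sharp}, $H_n(\lceil t_n^\star\rceil)\le C\log n$. Iterating \eqref{eq:rough} from that time gives
\begin{equation}\label{eq:entropy-upper}
 H_n(t)\le Ce^{-cr}\log n\qquad\text{for } r\ge0,\quad t\ge t_n^\star+rn^2 .
\end{equation}
Pinsker's inequality turns this into \eqref{eq:main-upper}.

For the mixing time, take $r$ to be a large constant depending on $\eps$ in \eqref{eq:main-lower}, and $r=c^{-1}\log(C\eps^{-2}\log n)$ in \eqref{eq:main-upper}. For the last two limits, take $r=\delta\log n/(2\kappa)$.
\end{proof}

The factor $\log\log n$ is the cost of removing the $O(\log n)$ entropy that our bounds allow at time $t_n^\star$. We do not prove a total-variation window of order $n^2$ or a limit profile. The auxiliary $L^1$ inequality \cite[Theorem 1.2]{Jiang} is neither used nor reproved.

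\section{Relative-entropy cutoff}\label{sec:entropy}
\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The upper bound on $\tau_n$ follows from \eqref{eq:entropy-upper}. Pinsker's inequality gives $d_n(\tau_n)\le1/\sqrt2$, so \eqref{eq:main-lower} forces $\tau_n\ge t_n^\star-Cn^2$. Finally, $H_n(\tau_n)\le1<H_n(\tau_n-1)$. Iterating \eqref{eq:rough} from $\tau_n$ to $\tau_n+k$, and from $\tau_n-1-k$ to $\tau_n-1$, gives the two remaining inequalities.
\end{proof}

\end{document}
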